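\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{On choosability with separation of planar graphs without adjacent
triangles and of graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \emph{$(k,d)$-choosable} if it can be properly colored from any
lists of size at least $k$ in which adjacent vertices have at most $d$
common colors. \v{S}krekovski asked whether every planar graph is
$(3,1)$-choosable.

We prove this for planar graphs without adjacent triangles and for planar
graphs without $5$-cycles. Both results follow from a new sparsity condition
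for arbitrary graphs, in which edge-disjoint triangles are counted at a
discount. In the other direction, we prove that a $(k,1)$-choosable graph
of average degree $\bar d$ has $k\geq(1-o(1))\log_2\bar d$. This is best
possible, and it is the sharp form of a conjecture of Esperet, Kang, and
Thomass\'e, who obtained a logarithmic bound for bipartite graphs.
\end{abstract}

\section{Introduction}

Suppose that every vertex $v$ of a graph $G$ is given a set $L(v)$ of
colors, called its \emph{list}. An \emph{$L$-coloring} is a proper coloring
in which every vertex uses a color from its list. We call $G$
\emph{$k$-choosable} if an $L$-coloring exists whenever all lists have size
at least $k$. We call $G$ \emph{$(k,d)$-choosable} if one exists whenever,
in addition, $|L(x)\cap L(y)|\leq d$ for all edges $xy$.

The second notion, \emph{choosability with separation}, is due to
Kratochv\'{\i}l, Tuza, and Voigt~\cite{ktv}. Planar graphs are
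$5$-choosable~\cite{thomassen} but need not be $4$-choosable~\cite{voigt},
and separation allows shorter lists. They are $(4,1)$-choosable
by~\cite{ktv}, and Kierstead and Lidick\'y~\cite{kl} showed that the lists on
an independent set may then be shortened to three colors. Zhu~\cite{zhu}
proved that planar graphs are $(4,2)$-choosable. This leaves the following
question of \v{S}krekovski.

\begin{question}[\cite{riste}]\label{q:31}
Is every planar graph $(3,1)$-choosable?
\end{question}

Two cycles are \emph{adjacent} if they share an edge. The answer is known to
be positive for planar graphs without triangles~\cite{ktv}, without
$4$-cycles~\cite{cls}, and without $5$- and $6$-cycles~\cite{cls}. Chen,
Lih, and Wang~\cite{clw} handled planar graphs in which no $4$-cycle is
adjacent to a $3$- or $4$-cycle. The papers \cite{cfww,cfrsw} treat those
with neither $6$-cycles nor adjacent $4$- and $5$-cycles, and those without
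$5$-cycles under a further restriction on adjacent $4$-cycles. Casselgren,
Granholm, and Raspaud~\cite{cgr} gave two conditions, each of which forbids
adjacent triangles and also limits how triangles meet $4$-cycles.
See~\cite{wwy} for a condition of another kind.

We do not settle Question~\ref{q:31}. Our main result contains the
$(3,1)$-choosability theorems just quoted from
\cite{cgr,cfrsw,cfww,clw,cls,ktv}, and it holds on three more surfaces.

\begin{theorem}\label{thm:main}
Let $G$ be a graph that embeds in the plane, the projective plane, the
torus, or the Klein bottle. If no $5$-cycle of $G$ is adjacent to a
$4$-cycle that has a chord, then $G$ is $(3,1)$-choosable. In particular,
planar graphs without adjacent triangles and planar graphs without
$5$-cycles are $(3,1)$-choosable.
\end{theorem}

The proof uses the embedding only to show that $G$ is sparse. So it is
natural to ask how dense a $(k,1)$-choosable graph can be. For $k$-choosable
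graphs of average degree $\bar d$, Alon~\cite{alon} proved
$k\geq(\frac12-o(1))\log_2\bar d$, and Saxton and Thomason~\cite{st}
replaced $\frac12$ by the optimal constant $1$. With separation one cannot
simply pass to a bipartite subgraph, since the lists must also be separated
on the discarded edges. F\"uredi, Kostochka, and Kumbhat~\cite{fkk} showed
that the least $k$ for which $K_{n,n}$ is $(k,1)$-choosable is
$(1+o(1))\log_2n$. Esperet, Kang, and Thomass\'e~\cite{ekt} extended Alon's
bound to $(k,1)$-choosable bipartite graphs, and conjectured that $k$ tends
to infinity with the degree for all graphs. Their conjecture follows from a
theorem of Kwan, Letzter, Sudakov, and Tran~\cite{klst} on induced bipartite
subgraphs, but the resulting bound has order at most $\log\log\bar d$. We
determine the asymptotic answer.

\begin{theorem}\label{thm:log}
For all sufficiently large $k$, every $(k,1)$-choosable graph has average
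degree less than $4k^82^k$. Consequently, if a graph of average degree
$\bar d$ is $(k,1)$-choosable, then $k\geq(1-o(1))\log_2\bar d$ as
$\bar d\to\infty$.
\end{theorem}

The graphs $K_{n,n}$ show that the constant $1$ cannot be improved.

After fixing notation, we prove a sparsity condition in
Section~\ref{sec:main} and deduce Theorem~\ref{thm:main} from it.
Section~\ref{sec:log} contains the construction of lists for
Theorem~\ref{thm:log}.

\subsection{Notation}

All graphs are finite and simple. For $S\subseteq V(G)$, let $e(S)$ be the
number of edges of $G[S]$, and for a function $g$ on $V(G)$ let
$g(S)=\sum_{v\in S}g(v)$. The function $\iota_x$ equals $1$ at $x$ and $0$
elsewhere. We write $a_+=\max\{a,0\}$.

As in~\cite{kl}, a \emph{$(*,1)$-list assignment} has nonempty lists, and
adjacent vertices have at most one common color. If
$L(x)\cap L(y)=\{\alpha\}$ for an edge $xy$, then $\alpha$ is the
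\emph{color of $xy$}.

A \emph{clique partition} of $G$ is a family $\K$ of complete subgraphs on
two, three, or four vertices such that every edge lies in exactly one of
them. Members with two vertices are \emph{single edges}, and the others are
\emph{big}. If $t(S)$ triangles of $\K$ and $q(S)$ copies of $K_4$ in $\K$
have all their vertices in $S$, then put
\[
c_{\K}(S)=e(S)-\tfrac12t(S)-q(S).
\]

\section{Main theorem}\label{sec:main}

We derive Theorem~\ref{thm:main} from the next theorem, which needs no
embedding and permits lists of different sizes.

\begin{theorem}\label{thm:sparse}
Let $G$ be a graph with a clique partition $\K$, and let $L$ be a
$(*,1)$-list assignment with all lists of size at most three. If
\[
c_{\K}(S)\leq\sum_{v\in S}(|L(v)|-1)\qquad\text{for every }S\subseteq V(G),
\]
then $G$ is $L$-colorable.
\end{theorem}

Suppose that $G$ is oriented so that every vertex has a color in its list
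that appears on none of its out-edges. Then these colors form an
$L$-coloring. This observation from~\cite{ktv}, together with Hakimi's
orientation theorem~\cite{hakimi}, proves Theorem~\ref{thm:sparse} when all
members of $\K$ are single edges. Our saving comes from triangles whose edges
have three different colors. Once one vertex of such a triangle is colored,
the triangle can be oriented cyclically at no cost to that vertex.

The difficulty is that these decisions may depend on one another cyclically.
For example, take a triangle with lists $\{0,1\},\{0,2\},\{0,3\}$, and join
the vertices with lists $\{0,i\}$ and $\{0,j\}$ to a new vertex with list
$\{i,j\}$, for all $i<j$. This graph is a union of three edge-disjoint
triangles and has no coloring. It shows that Theorem~\ref{thm:sparse} fails
if the discount $\frac12$ is raised to $1$.

We first restate the hypothesis. For $K\in\K$ with $2,3,4$ vertices, let the
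\emph{price} $\pi(K)$ be $1,\frac52,5$ and the \emph{cap} $u(K)$ be
$1,\frac32,2$, respectively. A \emph{payment} for $\K$ consists of numbers
$p_K(v)\in\{0,\frac12,1,\dots,u(K)\}$, for $K\in\K$ and $v\in V(K)$, with
$\sum_vp_K(v)=\pi(K)$ for each $K$. The \emph{load} of $v$ is
$p(v)=\sum_Kp_K(v)$, and the payment is \emph{within $g$} if $p(v)\leq g(v)$
for all $v$. We say that $v$ \emph{pays for} $K$ if $p_K(v)>0$. The caps
imply the following.
\begin{enumerate}
\item[($*$)] Any two vertices of $K$ together pay at least $1$ for $K$. If
$K$ is a $K_4$, then any three of its vertices together pay at least $3$.
\end{enumerate}

\begin{lemma}\label{lem:flow}
Let $\K$ be a clique partition of $G$, and let the values of
$g\colon V(G)\to\mathbb R$ be nonnegative multiples of $\frac12$. There is a
payment within $g$ if and only if $c_{\K}(S)\leq g(S)$ for every
$S\subseteq V(G)$.
\end{lemma}

\begin{proof}
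Checking the three kinds of cliques gives
\[
c_{\K}(S)=\sum_{K\in\K}\bigl(\pi(K)-u(K)\,|V(K)\setminus S|\bigr)_+ .
\]
In any payment the vertices of $S$ pay at least this much, so the condition
is necessary. Conversely, form a network with arcs from a source to each $K$
of capacity $\pi(K)$, from $K$ to each of its vertices of capacity $u(K)$,
and from each vertex $v$ to a sink of capacity $g(v)$. A cut whose source
side meets $V(G)$ in $S$ has capacity at least
\[
g(S)+\sum_K\min\{\pi(K),\,u(K)|V(K)\setminus S|\}
=g(S)-c_{\K}(S)+\sum_K\pi(K).
\]
So there is a flow of value $\sum_K\pi(K)$. All capacities are multiples of
$\frac12$, so the flow can be chosen with the same property. It gives the
payment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
By Lemma~\ref{lem:flow}, the hypothesis says that there is a payment $p$
with $p(v)\leq|L(v)|-1$ for all $v$. Choose a counterexample $(G,L,\K,p)$
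with the fewest edges. Subject to this, minimize the number of big cliques,
and then minimize
\[
\Phi=\sum_{K\in\K}\ \sum_{v\in V(K)}(p_K(v)-1)_+ .
\]
We will use the following reduction several times. Remove a color $\alpha$
from $L(x)$ and delete some edges of color $\alpha$ at $x$. Every coloring of
the result is an $L$-coloring of $G$. So we have a contradiction if the
remaining edges can be partitioned and paid for so that the load of $x$ drops
by at least $1$ and no load increases.

\begin{claim}\label{cl:rainbow}
Every edge has a color. Two edges of the same $K\in\K$ with a common end
have different colors.
\end{claim}

\begin{proof}
Suppose an edge $xy$ of $K$ has $L(x)\cap L(y)=\emptyset$. Delete it and
split the rest of $K$ into single edges. By ($*$) and Lemma~\ref{lem:flow},
these can be paid for within $p_K$. This contradicts minimality.

Suppose two edges of $K$ with a common end have color $\alpha$. Then $\alpha$
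is in the lists of all vertices of a triangle $xyz$ in $K$, so all three of
its edges have color $\alpha$. Let $x$ pay the most for $K$ among $x,y,z$.
Then $p_K(x)\geq1$. If $K$ has a fourth vertex $w$, then
$p_K(x)+p_K(w)\geq\frac53$, and hence $p_K(x)+p_K(w)\geq2$. Split
$K-xy-xz$ into single edges. These inequalities, ($*$), and
Lemma~\ref{lem:flow} show that they can be paid for within $p_K-\iota_x$.
Removing $\alpha$ from $L(x)$ gives a contradiction.
\end{proof}

Call an edge $xy$ of $K\in\K$ \emph{loose at $x$} if $x$ pays for $K$ and
$K-xy$ has a clique partition with a payment within $p_K-\frac12\iota_x$.

\begin{claim}\label{cl:loose}
The edges that are loose at a vertex $x$ have distinct colors. Moreover, if
$x$ pays for $K$, then the following hold.
\begin{enumerate}[(1)]\itemsep0em
\item If $K$ is a triangle $xyz$ and $p_K(y)\leq1$, then $xy$ is loose at $x$.
\item If $K$ is a $K_4$ in which at most one vertex pays $2$, then all three
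edges of $K$ at $x$ are loose at $x$.
\item Some edge of $K$ is loose at $x$.
\end{enumerate}
In particular, $x$ pays for at most three cliques.
\end{claim}

\begin{proof}
Suppose two edges of color $\alpha$ are loose at $x$. By
Claim~\ref{cl:rainbow} they lie in different cliques. So deleting both lowers
the load of $x$ by at least $1$, and we may remove $\alpha$ from $L(x)$, a
contradiction.

In (1) we have $p_K(x)-\frac12+p_K(z)\geq1$ and $p_K(y)+p_K(z)\geq1$, and the
total available is $2$. By Lemma~\ref{lem:flow}, the single edges $xz$ and
$yz$ can be paid for.

Let $K$ have vertices $x,y,z,w$. Partition $K-xy$ into the triangle $xzw$ and
the single edges $yz,yw$. The total price is $\frac92$. By ($*$), the
condition of Lemma~\ref{lem:flow} for $p_K-\frac12\iota_x$ can fail only for
$S=\{x,z\}$ or $S=\{x,w\}$. It fails there only if $y$ and one of $z,w$ both
pay $2$. This proves (2). It also proves (3) for $K_4$, by taking $y$ to pay
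the least among $y,z,w$. For a triangle, (3) follows from (1), since at most
one vertex pays $\frac32$. For a single edge it is trivial.
\end{proof}

\begin{claim}\label{cl:base}
Every big clique $K$ has an edge whose ends together pay exactly $1$ for
$K$, while each other vertex of $K$ pays $u(K)$.
\end{claim}

\begin{proof}
First let $K$ be a $K_4$ in which at most one vertex pays $2$. By
Claim~\ref{cl:loose}, each vertex that pays for $K$ has a list of size three
and pays for no other clique. There are at least three such vertices. Split
$K$ into six single edges and let three of these vertices pay for two edges
each. This lowers the number of big cliques, a contradiction.

Now let $K$ be a triangle in which no vertex pays $\frac32$. Then one vertex
$x$ pays $\frac12$ and the others pay $1$, and both edges of $K$ at $x$ are
loose at $x$. We show that $p(x)+\frac12\leq|L(x)|-1$. If $x$ pays only for
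$K$, this holds because $|L(x)|$ is an integer. Otherwise, by
Claim~\ref{cl:loose}, $|L(x)|=3$ and $x$ pays for exactly one other clique
$K'$, which has just one edge loose at $x$. We have $p_{K'}(x)\leq\frac32$.
Equality is impossible for a $K_4$ by the previous paragraph, and for a
triangle by Claim~\ref{cl:loose}(1). Thus $p(x)\leq\frac32$, as required. So
we may split $K$ into three single edges and let each of its vertices pay for
one, again a contradiction.
\end{proof}

Call the edge in Claim~\ref{cl:base} the \emph{base} of $K$, and call the
other vertices its \emph{tips}. Define a digraph $D$ on $V(G)$ with an arc
$x\to y$ whenever $xy$ is an edge of a big clique $K$ and
$p_K(x)\leq\frac12\leq p_K(y)$. This arc is a \emph{tip arc} if $y$ is a tip
of $K$.

\begin{claim}\label{cl:tip}
No directed cycle of $D$ contains a tip arc.
\end{claim}

\begin{proof}
Suppose there is such a cycle. For each of its arcs $x\to y$, lying in a
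clique $K$, raise $p_K(x)$ by $\frac12$ and lower $p_K(y)$ by $\frac12$. No
load changes, and neither does the total paid for any clique. Each entry is
raised at most once and lowered at most once. So no entry becomes negative,
and every raised entry is at most $1$. We obtain a payment with smaller
$\Phi$, since the entry of a tip is lowered. This is a contradiction.
\end{proof}

Call a vertex $v$ \emph{heavy} if it pays a total of $2$ for triangles of
$\K$ whose bases contain $v$. Then $|L(v)|=3$, and $v$ pays for nothing else.
By Claim~\ref{cl:loose}, its nonzero payments are $1,1$ or
$1,\frac12,\frac12$. Fix a triangle $T_v\in\K$ for which $v$ pays $1$, and
let $P(v)$ be the set of the two colors on the edges of $T_v$ at $v$.

Define a set of \emph{nodes} by replacing every heavy vertex $v$ with two
nodes $v',v''$ and keeping all other vertices. For a triangle $T$ contained
in a member of $\K$ and a vertex $v$ of $T$, put
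\[
v_T=\begin{cases}
v&\text{if $v$ is not heavy},\\
v'&\text{if $v$ is heavy and the edges of $T$ at $v$ have the colors in $P(v)$},\\
v''&\text{otherwise}.
\end{cases}
\]
Let $\Gamma$ be the graph on the nodes with an edge $x_Ty_T$ for each
triangle $T\in\K$, where $xy$ is the base of $T$. Distinct triangles of $\K$
give distinct edges, so $\Gamma$ is simple.

\begin{claim}\label{cl:forest}
Every set $X\subseteq E(\Gamma)$ contains a forest with at least $|X|/2$
edges.
\end{claim}

\begin{proof}
Let each edge $x_Ty_T$ give $p_T(x)$ to $x_T$ and $p_T(y)$ to $y_T$, which is
$1$ in total. We show that no node receives more than $\frac32$. This is
clear for a vertex that is not heavy, and for a node $v''$.

Suppose $v'$ receives $2$. Then every triangle for which $v$ pays has the
colors in $P(v)$ at $v$. The bases of these triangles are loose at $v$ by
Claim~\ref{cl:loose}(1), so they have distinct colors. Hence there are
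exactly two such triangles. Remove both colors of $P(v)$ from $L(v)$, and
delete the four edges of these triangles at $v$. By ($*$), the remaining edge
of each triangle can be paid for by its ends. Now $v$ has one color and load
$0$, and we have a contradiction to minimality.

Thus a connected subgraph of $\Gamma$ with $n\geq2$ nodes has at most
$\min\{\binom n2,\frac32n\}\leq2(n-1)$ edges. Take a spanning tree in each
component of $X$.
\end{proof}

\begin{claim}\label{cl:round}
Each $p_K(v)$ can be rounded up or down to an integer $r_K(v)$, with
integers left unchanged, so that
\begin{enumerate}[(1)]\itemsep0em
\item $\sum_Kr_K(v)\leq|L(v)|-1$ for every vertex $v$;
\item the ends of each single edge and of each base get the values $0$ and $1$;
\item the triangles of $\K$ whose tips get the value $1$ correspond to a
forest in $\Gamma$.
\end{enumerate}
\end{claim}

\begin{proof}
Consider the pairs $(K,v)$ for which $p_K(v)$ is not an integer, and define
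two matchings on them. The matching $M_1$ joins the two pairs that belong to
the same single edge or the same base. It covers all pairs except those of
the tips of triangles. The matching $M_2$ joins pairs with the same vertex
$v$, arbitrarily, leaving at most one pair unmatched for each $v$.

The components of $M_1\cup M_2$ are paths, possibly trivial, and even cycles.
In each component, round alternately up and down. There are two ways to do
this. Any choices give (2), and they give (1) because the new load of $v$ is
at most $\lceil p(v)\rceil$.

A tip can occur only at an end of a path. If a component contains just one
tip, round that tip up. If it contains two, then it begins and ends with an
edge of $M_2$, so it has odd length. Hence exactly one of its two tips is
rounded down, and we may choose which. Let $A_1,\dots,A_s$ be the
corresponding pairs of edges of $\Gamma$. They are disjoint. By
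Claim~\ref{cl:forest}, the union of any $j$ of them has rank at least $j$ in
the cycle matroid of $\Gamma$. Rado's theorem~\cite{rado} states that a
family of sets in a matroid with this property has an independent system of
distinct representatives. Round down the tips of the representatives.
\end{proof}

We now orient $G$. For each $K\in\K$, let $xy$ be its base, or its only edge,
named so that $r_K(x)=0$ and $r_K(y)=1$. Apply the following rules.
\begin{enumerate}[(R1)]\itemsep0em
\item If $K$ is a single edge, orient it $y\to x$.
\item If $K$ is a triangle with tip $z$ and $r_K(z)=2$, orient $y\to x$,
$z\to x$, and $z\to y$.
\item If $K$ is a triangle with tip $z$ and $r_K(z)=1$, declare $xyz$ to be
\emph{open} with \emph{source} $x$.
\item If $K$ is a $K_4$ with tips $z,w$, orient $y\to x$, $z\to y$, and
$w\to y$, and declare $xzw$ to be \emph{open} with \emph{source} $x$.
\end{enumerate}
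Each open triangle will receive one of its two cyclic orientations. Call an
out-edge of $v$ \emph{regular} unless it lies in an open triangle with source
$v$. However the open triangles are oriented, $v$ has exactly $r_K(v)$
regular out-edges in $K$. So it has at most $|L(v)|-1$ in total.

Define a digraph $D'$ on the nodes as follows. For each open triangle $T$
with source $x$, add the arcs $x_T\to v_T$ for the two other vertices $v$ of
$T$. Each such arc projects to an arc $x\to v$ of $D$. So a directed cycle of
$D'$ projects to a closed directed walk in $D$. Every arc of a closed
directed walk lies on a directed cycle, so by Claim~\ref{cl:tip} the walk has
no tip arc. Thus all arcs of the cycle come from bases of triangles as in
(R3), which contradicts Claim~\ref{cl:round}(3). Hence $D'$ is acyclic.

Process the nodes in an order in which all arcs of $D'$ point forward. An
open triangle $T$ with source $x$ is oriented when we reach $x_T$, by
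choosing which of its two edges leaves $x$. These edges have different colors
by Claim~\ref{cl:rainbow}.

Suppose $v$ is not heavy. When we reach $v$, all its regular out-edges are
known, and some $\gamma\in L(v)$ appears on none of them. In every open
triangle with source $v$, choose an out-edge whose color is not $\gamma$.

Suppose $v$ is heavy, and write $L(v)=P(v)\cup\{\gamma\}$. Then $v$ has a
regular out-edge $e_1$ in $T_v$, and at most one other regular out-edge
$e_2$, which lies in a triangle $T\in\K$. When we reach $v'$, the edge $e_1$
is known, and its color $\alpha$ is in $P(v)$. In each triangle to be
oriented at $v'$, choose the out-edge of color $\alpha$. When we reach $v''$,
we know whether there is an edge $e_2$ of color $\gamma$. Indeed, there is
none if $v_T=v'$, and $e_2$ is already known if $v_T=v''$. Each triangle to
be oriented at $v''$ has at $v$ one edge of color $\gamma$ and one with a
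color in $P(v)$. Choose the first if $e_2$ has color $\gamma$, and the second
otherwise. In the end, the colors on the out-edges of $v$ all lie in
$\{\alpha,\gamma\}$ or all lie in $P(v)$.

Thus every vertex has a color in its list that appears on none of its
out-edges. These colors form an $L$-coloring of $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that all lists have size exactly three. By
Theorem~\ref{thm:sparse}, it is enough to find a clique partition $\K$ with
$c_{\K}(S)\leq2|S|$ for every $S$.

No vertex $x$ of $G$ is adjacent to all four vertices of a path $z'yzw$.
Otherwise the $5$-cycle $xz'yzw$ would be adjacent to the $4$-cycle $xz'yz$,
which has the chord $xy$. In particular, no vertex outside a $K_4$ has two
neighbors in it. Also, if $xyz$, $xyz'$, and $xzw$ are distinct triangles,
then $w=z'$ and they lie in a $K_4$.

Group the triangles of $G$ by the equivalence relation generated by
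adjacency, and call the union of a class a \emph{cluster}. Clusters are
edge-disjoint. By the previous paragraph, each class consists either of the
four triangles of a $K_4$, or of one or more triangles with a common edge. In
the second case we call the cluster a \emph{book} and its triangles
\emph{pages}. Let $b(S)$ be the number of books with a page in $G[S]$, let
$q(S)$ be the number of copies of $K_4$ in $G[S]$, and put
\[
h(S)=e(S)-\tfrac12b(S)-q(S)-2|S|.
\]

\begin{claim}\label{cl:euler}
$h(S)\leq0$ for every $S\subseteq V(G)$.
\end{claim}

\begin{proof}
Let $S$ be minimal with $h(S)>0$. Then $G[S]$ is connected and has minimum
degree at least three. It has a cellular embedding in a surface of
nonnegative Euler characteristic. By the degree condition, every face of
length at most five is bounded by a cycle, and two distinct faces cannot have
a corner formed by the same two edges. Euler's formula gives
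$\sum_f(|f|-4)\leq4|S|-2e(S)$, and so
\begin{equation}\label{eq:charge}
\sum_f(|f|-4)+b(S)+2q(S)\leq-2h(S)<0 .
\end{equation}
Give charge $|f|-4$ to each face $f$, charge $1$ to each book counted by
$b(S)$, and charge $2$ to each $K_4$ in $G[S]$. Let every face of length at
least six send $\frac13$ across each edge that it shares with a triangular
face. Every face of length at least four keeps a nonnegative charge. We show
that each cluster, together with its triangular faces, also ends with a
nonnegative charge. This contradicts \eqref{eq:charge}.

Let $xyz$ be a triangular face such that each of $xz,yz$ lies on a $4$-cycle
of $G$ that has a chord. The other face at $xz$ does not have length five, by
hypothesis. If it were a $4$-cycle $xzvw$, then $y\notin\{v,w\}$ by the
remark on corners, and $xyzvw$ would be a $5$-cycle through $yz$. So this
face is a triangle or has length at least six. The same holds for $yz$.

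A book has at most two triangular faces, since its pages share an edge. If it
has one, then its own charge suffices. If it has two, then they receive
$\frac13$ across each of their four unshared edges, and $1+\frac43\geq2$.

Now let a $K_4$ of $G$ have $j\geq1$ triangular faces. Each of its edges lies
on a $4$-cycle with a chord. If $j=1$, the face receives $1$. If $j\geq2$,
then the $K_4$ lies in $G[S]$ and has charge $2$. This suffices for $j=2$.
For $j=3$, the faces receive another $1$ across the edges of the fourth
triangle. Finally, $j=4$ implies $G[S]=K_4$, and then $h(S)<0$.
\end{proof}

It remains to select one page from each book. Suppose some pages are
\emph{marked}, and in the definition of $h$ let $b(S)$ count only the books
with a marked page in $G[S]$. For any marking, $h$ is supermodular. To see
this, take distinct $x,y\notin S$ and consider
\[
h(S\cup\{x,y\})-h(S\cup\{x\})-h(S\cup\{y\})+h(S).
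\]
The discount for a cluster contributes negatively to this expression only if
the cluster is counted for $S\cup\{x,y\}$, but for neither $S\cup\{x\}$ nor
$S\cup\{y\}$. Then $xy$ is an edge of that cluster, so the cluster is unique.
Its contribution is at least $-1$, and the edge $xy$ contributes $1$.

Start with all pages marked, so that $h\leq0$ by Claim~\ref{cl:euler}, and
treat the books one at a time. For the current book $C$, let $h'$ be the
function obtained by unmarking all its pages. Then $h'\leq\frac12$, and every
set $S$ with $h'(S)>0$ has $h'(S)=\frac12$ and contains a page of $C$. By
supermodularity these sets are closed under intersection. Hence one page of
$C$ lies in all of them; if there are no such sets, take any page. Keeping
only this page of $C$ marked preserves $h\leq0$.

At the end, let $\K$ consist of the marked pages, all copies of $K_4$, and
all remaining edges. Then $c_{\K}(S)=h(S)+2|S|\leq2|S|$ for every $S$.
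\end{proof}

\section{Lists of logarithmic size are necessary}\label{sec:log}

We now prove Theorem~\ref{thm:log}. The lists will be subsets of lines in an
affine plane, and a proper coloring of the whole graph will keep them
separated. So we first need to bound the chromatic number. The next lemma
extends to all graphs a bound of the kind proved for complete graphs
in~\cite{ktv}.

\begin{lemma}\label{lem:chi}
Every $(k,1)$-choosable graph $G$ has $\chi(G)<4k^2$.
\end{lemma}

\begin{proof}
Choose a prime $r$ with $k<r\leq2k$, and suppose $\chi(G)\geq r^2$. Then $G$
has an induced subgraph $G'$ with $\chi(G')=r^2$. Index its color classes by
the pairs $(a,b)\in\F_r^2$, and give the vertices of class $(a,b)$ the list
$\{(i,ai+b):1\leq i\leq k\}$. Give every other vertex of $G$ its own $k$ new
colors. Adjacent vertices have at most one common color. The lists on $G'$
contain only $kr<\chi(G')$ colors in total, so there is no coloring from
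these lists, a contradiction.
\end{proof}

Together with the results of~\cite{ekt}, Lemma~\ref{lem:chi} already gives a
logarithmic bound. For the sharp constant we use random lists, as
in~\cite{alon,ekt,fkk}, and encode colorings by the graph container method,
which goes back to Kleitman and Winston~\cite{kw}. The application of
containers to list coloring, with the degree measure and initial segments
used below, is due to Saxton and Thomason~\cite{st}. We give the full
argument.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $k$ be large and put $D=k^82^k$. Suppose that $G$ is $(k,1)$-choosable
and has average degree at least $4D$. Choose a prime $m$ with
$4k^2\leq m\leq8k^2$, and put
\[
Q=\F_m^2,\qquad \delta=\frac1{12k},\qquad
\varepsilon=\frac{|Q|}{\delta^2D}\leq\frac{9216}{k^22^k}.
\]
By Lemma~\ref{lem:chi}, there is a proper coloring
$\sigma\colon V(G)\to\F_m$. Independently for each vertex $v$, choose a
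uniformly random line of slope $\sigma(v)$ in $Q$, and let $L(v)$ be a
uniformly random $k$-subset of that line. Lines of different slopes meet in
one point, so adjacent vertices always have at most one common color.

If a line has $s$ points in a set $Z\subseteq Q$, then a random $k$-subset of
it lies in $Z$ with probability at least $((s-k)_+/m)^k$. The lines of one
slope partition $Q$, so convexity gives
\begin{equation}\label{eq:list}
\Pr\bigl(L(v)\subseteq Z\bigr)\geq
\Bigl(\frac{|Z|}{|Q|}-\frac1{4k}\Bigr)_+^{k}.
\end{equation}

The graph $G$ has a bipartite subgraph of minimum degree at least $D$, with
parts $A$ and $B$, where $|A|\geq|B|\geq D$. Delete edges from it to obtain a
graph $H$ in which every vertex of $A$ has degree exactly $D$. From now on,
degrees and neighborhoods refer to $H$. Write $B=\{b_1,\dots,b_n\}$ in order
of nonincreasing degree, and let $B_i=\{b_1,\dots,b_i\}$. Then
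$\mu(b)=d(b)/(D|A|)$ is a probability measure on $B$ with $\mu(b)\leq1/D$.

For $T\subseteq B$, call $b_i$ \emph{$T$-fresh} if
\[
|N(b_i)\setminus N(T\cap B_{i-1})|>\delta\,(d(b_i)+D).
\]
Let $X(T)$ consist of $N(T)$ and all $T$-fresh vertices outside $T$. Note
that $X(T)\cap B_i$ depends only on $T\cap B_i$.

\begin{claim}\label{cl:container}
For every independent set $I$ of $G$ there is a set $T\subseteq B$ such that
$I\cap X(T)=\emptyset$ and
\[
|T|\leq\frac{|A|}{\delta D},\qquad \mu(T)\leq\frac1{\delta D},\qquad
\frac{|X(T)\cap A|}{|A|}+\mu(X(T)\cap B)\geq1-3\delta .
\]
\end{claim}

\begin{proof}
Go through $b_1,\dots,b_n$, and add $b_i$ to $T$ if it lies in $I$ and is
$T$-fresh. Then $I\cap X(T)=\emptyset$. Adding $b$ enlarges $N(T)$ by more
than $\delta(d(b)+D)$, so $\sum_{b\in T}\delta(d(b)+D)\leq|A|$. This gives the
first two inequalities. Let $W$ be the set of $T$-fresh vertices. Counting
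the edges at $A\setminus N(T)$, we get
\[
D\,|A\setminus N(T)|\leq\sum_{b\in W}d(b)+\delta\sum_{b\in B}(d(b)+D)
\leq D|A|\,(\mu(W)+2\delta).
\]
The third inequality follows, since $X(T)\cap B=W\setminus T$ and
$\mu(T)\leq\delta$.
\end{proof}

A family $(T_\alpha)_{\alpha\in Q}$ of subsets of $B$ determines the sets
$Z(v)=\{\alpha:v\in X(T_\alpha)\}$ and their densities $z(v)=|Z(v)|/|Q|$. A
\emph{record} consists of such a family and a set $U$ such that
\begin{enumerate}[(i)]\itemsep0em
\item either $U=A$, or $U=B_i$ for some $i\geq\delta D$ and all $T_\alpha$
lie in $B_i$;
\item $\sum_\alpha|T_\alpha|\leq\varepsilon|U|$;
\item the average of $z$ over $U$ is at least $\frac12-3\delta$.
\end{enumerate}
The set of records does not depend on $L$. A record \emph{fits} $L$ if
$L(v)\not\subseteq Z(v)$ for every $v\in U$.

\begin{claim}\label{cl:record}
If $G$ is $L$-colorable, then some record fits $L$.
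\end{claim}

\begin{proof}
Take an $L$-coloring, and let $T_\alpha$ be given by Claim~\ref{cl:container}
for the set of vertices with color $\alpha$. The color of $v$ is not in
$Z(v)$, so $L(v)\not\subseteq Z(v)$ for all $v$. If the average of $z$ over
$A$ is at least $\frac12-3\delta$, then $U=A$ gives the required record.

Otherwise, averaging the third inequality of Claim~\ref{cl:container} over
$\alpha$ gives $\sum_b\mu(b)z(b)\geq\frac12$. Let $\tau(b)$ be the number of
sets $T_\alpha$ that contain $b$. Then
$\sum_b\mu(b)\tau(b)\leq|Q|/(\delta D)=\delta\varepsilon$. Choose an index
$i$ with probability $i(\mu(b_i)-\mu(b_{i+1}))$, where $\mu(b_{n+1})=0$. A
uniformly random element of $B_i$ then has distribution $\mu$.

The probability that $i<\delta D$ is at most $\delta D\mu(b_1)\leq\delta$. By
Markov's inequality, the probability that the average of $\tau$ over $B_i$
exceeds $\varepsilon$ is also at most $\delta$. Since $z\leq1$, there is an
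index $i$ for which neither event occurs and the average of $z$ over $B_i$ is
at least $\frac12-2\delta$. Then $U=B_i$ and the sets $T_\alpha\cap B_i$ form
a record that fits $L$.
\end{proof}

Fix $U$, and put $u=|U|$ and $\eta=2^{-k-3}$. A record with this $U$ is
specified by at most $\varepsilon u$ pairs $(b,\alpha)$ out of at most
$|Q|u$. So for large $k$ the number of such records is at most
\[
(e|Q|/\varepsilon)^{\varepsilon u}=(e\delta^2D)^{\varepsilon u}
\leq e^{k\varepsilon u}\leq e^{\eta u}.
\]
By \eqref{eq:list}, independence, convexity, and (iii), each of them fits $L$
with probability at most
\[
\exp\Bigl(-u\Bigl(\frac12-3\delta-\frac1{4k}\Bigr)^k\Bigr)
=\exp\bigl(-u\,2^{-k}(1-1/k)^k\bigr)\leq e^{-2\eta u}.
\]
Every possible $U$ has size at least $\delta D$, and at most two have the
same size. Hence the probability that some record fits $L$ is at most
\[
2\sum_{u\geq\delta D}e^{-\eta u}\leq\frac4\eta\,e^{-\eta\delta D}
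=2^{k+5}e^{-k^7/96}<1 .
\]
By Claim~\ref{cl:record}, there is a choice of $L$ for which $G$ is not
$L$-colorable, a contradiction.
\end{proof}

\end{document}
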